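\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{natbib}
\usepackage{geometry}

\title{Improving on the best equivariant predictive density\\
for every dimension, sample size and $\alpha$-divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ph}{\hat p}
\newcommand{\xb}{\bar x}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Consider predicting a $d$-dimensional normal vector with unknown mean and
variance from $n$ observations. We prove that the best equivariant predictive
density is inadmissible under the Kullback--Leibler risk for all $d\ge1$ and
$n\ge2$, as conjectured by Boisbunon and Maruyama, and we give an explicit
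dominating density that is itself admissible. We also construct one prior,
depending neither on $n$ nor on $\alpha$, that yields an improvement under every
$\alpha$-divergence with $-1\le\alpha\le1$. An extension to linear regression
solves a problem of Maruyama and Strawderman.
\end{abstract}

\section{Introduction}\label{sec:intro}

Under quadratic loss, the usual estimator of a normal mean can be improved
uniformly as soon as the dimension reaches three \citep{stein}. When the variance
is known, the same threshold governs prediction. Let $x_1,\dots,x_n$ and $y$ be
independent $N_d(\mu,\sigma^2I_d)$ vectors, and suppose that the density $\phi$
of $y$ is to be estimated from $x_1,\dots,x_n$ under the Kullback--Leibler risk.
The best equivariant density is then dominated by Bayesian shrinkage densities if
$d\ge3$ \citep{komaki01,george}, and is admissible if $d\le2$ \citep{brown}.

From now on $\sigma^2$ is unknown and $n\ge2$, so that $\xb=n^{-1}\sum x_i$ and
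$s=\sum\|x_i-\xb\|^2$ are sufficient. For $-1\le\alpha\le1$, put
$\beta=(1-\alpha)/2$ and $\gamma=1-\beta$. The $\alpha$-divergence loss of a
predictive density $\ph$ is
\[
 D_\alpha=\frac1{\beta\gamma}\Big(1-\int\phi^\beta\ph^{\,\gamma}dy\Big)
 \quad(|\alpha|<1),\qquad
 D_{-1}=\int\phi\log\frac{\phi}{\ph}\,dy,\qquad
 D_{1}=\int\ph\log\frac{\ph}{\phi}\,dy.
\]
Its expectation is the risk $R_\alpha(\ph)$, a function of $(\mu,\sigma)$, and
$R_{-1}$ is the Kullback--Leibler risk. The Bayesian predictive density for a
prior $\pi$ depends on the loss. It is
\begin{equation}\label{eq:bayes}
 \ph_\pi\propto\{E_\pi(\phi^\beta\mid\xb,s)\}^{1/\beta}\quad(\alpha<1),\qquad
 \ph_\pi\propto\exp E_\pi(\log\phi\mid\xb,s)\quad(\alpha=1);
\end{equation}
see \citet{corcuera}. The right invariant prior $\pi_R=d\mu\,d\sigma/\sigma$
gives the best equivariant density $\ph_R$, whose risk is constant
\citep{ms12}. For $\alpha=-1$ it is minimax \citep{liang}.

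Under the Kullback--Leibler risk, \citet{kato} proved that $\ph_R$ is
inadmissible for $d\ge3$, and \citet{fms} extended this to spherically symmetric
models. \citet{komaki06,komaki07} obtained improvements that include $d=1,2$ but
hold only asymptotically in $n$. At the other endpoint $\alpha=1$, prediction
reduces to joint estimation of $\mu$ and $\sigma^2$, and \citet{ms12} found
Bayesian improvements in every dimension. Their Problem~2-2, posed for linear
regression, asks whether $\ph_R$ is still inadmissible when $d=1,2$ and
$-1\le\alpha<1$, and which Bayesian densities improve on it. The closest work to
ours is that of \citet{bm}, who proved domination for $\alpha=-1$, $d\le4$ and
$n=2$, with a shape parameter $\nu$ below a numerically computed threshold. They
conjectured that inadmissibility holds for all $n$. They also asked whether a
universal prior might serve for every dimension, sample size and loss. We know of
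no later finite-sample result for $d\le2$ and $\alpha<1$.

The present paper answers these questions. Theorem~\ref{thm:KL} proves the
conjecture, with an explicit density and the explicit range $0<\nu\le d/2$. At
$\nu=d/2$ this density is admissible as well as minimax, so no further uniform
improvement is possible. For $d\ge2$ it is simply
\begin{equation}\label{eq:simple}
 \ph(y\mid x_1,\dots,x_n)\;\propto\;\ph_R(y\mid\xb,s)\,
 \Big(\|y\|^2+\sum_{i=1}^n\|x_i\|^2\Big)^{-d/2}.
\end{equation}
Theorem~\ref{thm:univ} gives a universal prior for the whole family of
$\alpha$-divergences. Theorem~\ref{thm:reg} carries it over to arbitrary
regression designs, and so solves Problem~2-2 in its original setting.

\section{The Bayesian predictive density under $\alpha$-divergence}\label{sec:expr}

Throughout, we write
\[
 a=(n-1)d/2,\qquad b=d/2,\qquad \eta=\sigma^{-2},\qquad
 \br{u}=(1+\|u\|^2)^{1/2}.
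\]
We consider priors $\pi=h\,\pi_R$ with $0<h(\mu,\sigma)\le C\sigma^{-2\nu}$ for
some positive $C$ and $\nu$. For real $l\ge2$, let
\[
 \rho_l(z,v)=E\,h(z+l^{-1/2}\sigma Z,\sigma),\qquad \sigma^2=v/\chi^2_{(l-1)d},
\]
where $Z\sim N_d(0,I_d)$ is independent of the chi-square variable. Thus
$\rho_n(\xb,s)$ is the posterior mean of $h$ under $\pi_R$.

For $\alpha<1$, the vector $y$ enters \eqref{eq:bayes} as a fraction $\beta$ of
an observation. Accordingly, put $l=n+\beta$, $A=a/\beta$ and
\[
 \omega=\Big(\frac{n\beta}{ls}\Big)^{1/2}(y-\xb),\qquad
 \xb_l=\xb+\Big(\frac{\beta s}{nl}\Big)^{1/2}\omega,\qquad
 s_l=s\br{\omega}^2 .
\]
Let $P$ be the distribution with density proportional to
$\br{\omega}^{-2(A+b)}$. Under $P$, the variable $B=\br{\omega}^{-2}$ has the
$\mathrm{Beta}(A,b)$ distribution. The case $\alpha=-1$ of the following theorem
is Theorem~2.1 of \citet{bm}, and in that case the denominator of $r$ equals
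$\rho_n(\xb,s)$.

\begin{theorem}\label{thm:expr}
Let $-1\le\alpha<1$. If $y$ has density $\ph_R$, then $\omega\sim P$. Moreover,
\[
 \ph_\pi=r\,\ph_R,\qquad
 r=\rho_l(\xb_l,s_l)^{1/\beta}\Big/\int\rho_l(\xb_l,s_l)^{1/\beta}\,\ph_R\,dy,
\]
and
\begin{equation}\label{eq:diff}
 R_\alpha(\ph_R)-R_\alpha(\ph_\pi)
 =\frac{c_\beta}{\beta}\,E_*\Big(\frac{r^\gamma-1}{\gamma}\Big),
 \qquad c_\beta=1-\beta\gamma R_\alpha(\ph_R)>0 .
\end{equation}
The integrand is $\log r$ when $\gamma=0$. Under $E_*$, the variables
$\xb_l\sim N_d(\mu,\sigma^2I_d/l)$, $s_l\sim\sigma^2\chi^2_{(l-1)d}$ and
$\omega\sim P$ are independent.
\end{theorem}

\begin{proof}
Completing the square gives
$s+n\|\xb-\mu\|^2+\beta\|y-\mu\|^2=s_l+l\|\xb_l-\mu\|^2$. Hence, as a function of
$y$, the posterior mean of $\phi^\beta$ is proportional to
$s_l^{-(l-1)b}\rho_l(\xb_l,s_l)$. Since $(l-1)b=\beta(A+b)$, the formulae for
$\ph_R$ and $\ph_\pi$ follow from \eqref{eq:bayes}.

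Next multiply the density of $(\xb,s)$ by $\phi^\beta\ph_R^{\,\gamma}$. The
resulting measure has mass $c_\beta$, and \eqref{eq:diff} holds with $E_*$
referring to its normalization. Its density is proportional to
\[
 s^{a-1-b\gamma}\br{\omega}^{-2\gamma(A+b)}
 \exp\{-\eta(s_l+l\|\xb_l-\mu\|^2)/2\}.
\]
Substituting $s=s_l\br{\omega}^{-2}$ and
$d\xb\,ds\,dy\propto s^b\br{\omega}^{-2}d\xb_l\,ds_l\,d\omega$ gives the stated
product distribution.
\end{proof}

\section{Inadmissibility of the best equivariant density}\label{sec:main}

\subsection{Choice of priors}

Two priors will be used. Put $m=a+b-1\ge0$ and
\[
 \kappa=n\quad(d\ge2),\qquad \kappa=\max(n,2n-4)\quad(d=1).
\]
The first prior is $\pi_1=h_1\pi_R$, where
\begin{equation}\label{eq:h1}
 h_1=\eta^\nu\int_0^\infty t^{\nu-1}(1+nt)^{-a-\nu}\{1-(\kappa-n)t\}_+^{m}
 \exp\{-n(n+1)\eta t\|\mu\|^2/2\}\,dt .
\end{equation}
Here $x_+^j$ means $x^j$ if $x>0$ and $0$ otherwise. Gaussian mixtures of this
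kind, tuned so that a Beta integral collapses, are due to \citet{ms05,ms12}. When
$\kappa=n$, the prior $\pi_1$ is the low-dimensional prior of \citet{bm} with $n$
replaced by $n+1$.

The second prior is $\pi_2=h_2\pi_R$, where, for $\delta,\nu>0$,
\begin{equation}\label{eq:h2}
 h_2=\big\{\sigma^{1/2}+(\sigma^2+\delta^2\|\mu\|^2/d^2)^{1/4}\big\}^{-4\nu}.
\end{equation}
It involves neither $n$ nor $\alpha$.

\subsection{An admissible improvement under the Kullback--Leibler risk}

In this subsection $\alpha=-1$, so $\xb_{n+1}$ and $s_{n+1}$ are the mean and the
residual sum of squares of $x_1,\dots,x_n,y$. Write $\xb_n=\xb$, $s_n=s$ and
$q_l=n(n+1)\|\xb_l\|^2$ for $l\in\{n,n+1\}$.

\begin{theorem}\label{thm:KL}
Let $d\ge1$, $n\ge2$ and $0<\nu\le d/2$. The Bayesian predictive density for
$\pi_1$ is
\[
 \ph_\nu(y\mid\xb,s)\propto\ph_R(y\mid\xb,s)\,(q_{n+1}+\kappa s_{n+1})^{-\nu}.
\]
\begin{enumerate}
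\item[(i)] At every $(\mu,\sigma)$, we have $R_{-1}(\ph_\nu)<R_{-1}(\ph_R)$. Hence
$\ph_R$ is inadmissible and $\ph_\nu$ is minimax.
\item[(ii)] If $\nu=d/2$, then $\ph_\nu$ is admissible among all predictive
densities.
\end{enumerate}
\end{theorem}

For $\kappa=n$ and $\nu=d/2$ this is \eqref{eq:simple}. Part (ii) uses the method
of \citet{blyth}, which was applied to predictive densities by \citet{brown} and
to Gaussian mixture priors with unknown scale by \citet{ms21}. The bound by a
quadratic form of a Markov kernel follows an idea of \citet{eaton}.

\begin{proof}
(i) Theorem~\ref{thm:expr} and Lemma~\ref{lem:form} give the form of $\ph_\nu$,
with
\[
 r=(q_{n+1}+\kappa s_{n+1})^{-\nu}/H_\nu(q_n,s_n).
\]
Let $\lambda$ be the constant in \eqref{eq:lambda}. By \eqref{eq:diff} and
Lemma~\ref{lem:upper},
\[
 R_{-1}(\ph_R)-R_{-1}(\ph_\nu)\ge
 \nu\big[E\log\{q_n+(\lambda+1)s_n\}-E\log(q_{n+1}+\kappa s_{n+1})\big],
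\]
and the right-hand side is positive by Lemma~\ref{lem:log}.

(ii) Let $\nu=b$, $\tau=t/\{1+(n+1)t\}$ and $\vartheta=(\log\eta,\log\tau)$. By
\eqref{eq:h1}, up to a constant factor, $\pi_1$ is the hierarchical prior
\[
 \mu\mid\vartheta\sim N_d\big[0,\{n(n+1)\eta t\}^{-1}I_d\big],\qquad
 \vartheta\sim g(\tau)\,d\vartheta,
\]
where $g$ is the bounded function of Lemma~\ref{lem:form}. For $i\ge1$, let
$\Pi_i$ be the finite prior obtained by multiplying the density of $\vartheta$ by
\[
 J_i(\vartheta)=(1+\|\vartheta\|)^{-1/i}\exp(-\|\vartheta\|/i^i).
\]
Let $\Delta_i$ be the excess of the Bayes risk of $\ph_\nu$ under $\Pi_i$ over the
minimal Bayes risk.

The excess is an average of Kullback--Leibler divergences between two predictive
densities. Both priors give the same distribution of $y$ given $\vartheta$ and
the data $x$. Hence each divergence is at most the divergence between the two
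posteriors of $\vartheta$. Write $M(x)$ for the marginal density under $\pi_1$,
and take conditional moments under $\pi_1$. By Jensen's inequality,
\begin{align*}
 \Delta_i&\le\int\{E(J_i\log J_i\mid x)-E(J_i\mid x)\log E(J_i\mid x)\}M(x)\,dx\\
 &\le\int\operatorname{cov}(J_i,\log J_i\mid x)M(x)\,dx .
\end{align*}
Let $\vartheta$ and $\vartheta'$ be independent posterior draws, with values $J$
and $J'$ of $J_i$. Since $J-J'\le J\log(J/J')$, the covariance satisfies
\[
 E\{(J-J')\log(J/J')1_{J>J'}\mid x\}\le E[J\{\log(J/J')\}_+^2\mid x].
\]
Also
$\log(J/J')\le\{i^{-1}(1+\|\vartheta\|)^{-1}+i^{-i}\}\|\vartheta'-\vartheta\|$.
We now condition on $\vartheta$ instead of $x$, apply Lemma~\ref{lem:post} and
use polar coordinates in the plane. This gives, with $C$ independent of $i$,
\[
 \Delta_i\le C\int_0^\infty(1+v)^{-1/i}e^{-v/i^i}
 \Big\{\frac1{i(1+v)}+\frac1{i^i}\Big\}^2v\,dv\le\frac{4C}{i}.
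\]
Suppose that some $\tilde p$ dominates $\ph_\nu$. By strict convexity,
$(\tilde p+\ph_\nu)/2$ has strictly smaller risk than $\ph_\nu$ everywhere. The
integral of its gain with respect to $\Pi_i$ is positive and, since $J_i$
increases with $i$, nondecreasing in $i$. It is also at most $\Delta_i$, which
tends to zero. This is a contradiction.
\end{proof}

\subsection{Domination for every sample size and every loss}\label{sec:univ}

\begin{theorem}\label{thm:univ}
There are absolute constants $\delta_*,c_*>0$ with the following property. If
$0<\delta\le\delta_*$ and $0<\nu\le c_*\delta^2$, then
\[
 R_\alpha(\ph_{\pi_2})<R_\alpha(\ph_R)
\]
at every $(\mu,\sigma)$, for every $d\ge1$, every $n\ge2$ and every
$\alpha\in[-1,1]$.
\end{theorem}

\citet{ms12} likewise combine a widely spread prior with a small $\nu$ when
$\alpha=1$. The proof below removes the future observation and resamples it from
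$\ph_R$. \citet{li} use such a coupling, followed by Jensen's inequality, for
Gamma models under the Kullback--Leibler risk. Here a direct use of Jensen's
inequality would force $\nu\to0$ as $\alpha\to1$, so we first remove a linear
term by exponential tilting.

\begin{proof}
In this proof and in Appendix~\ref{app:B}, $c$ and $C$ denote positive absolute
constants, which may change from line to line. Suppose first that $\alpha<1$.

\emph{Step 1: reduction.} Put $k=(l-1)d$, $V=(\chi_k^2/k)^{1/2}$,
$N=Z/(d\,l^{1/2})$ and $\Psi_0(u)=2\log(1+\br{u}^{1/2})$. Since
$h_2=\sigma^{-2\nu}\exp[-2\nu\Psi_0\{\delta\mu/(d\sigma)\}]$, we have
\[
 \rho_l(\xb_l,s_l)=(s_l/k)^{-\nu}e^{-2\nu\Psi(u)},\qquad
 u=\frac{\delta\,\xb_l}{d\,(s_l/k)^{1/2}},
\]
where
\begin{equation}\label{eq:Psi}
 \Psi(u)=-\frac1{2\nu}\log E\exp[-2\nu\{\Psi_0(Vu+\delta N)-\log V\}].
\end{equation}
Define
\[
 L=\log\br{\omega}-E\log\br{\omega},\qquad
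 \zeta=\frac{\theta\omega}{\br{\omega}},\qquad
 \theta^2=\frac{\beta k}{d^2nl}=\frac{(n-1)(l-1)}{2Anl}
 \in\Big[\frac1{8A},\frac1{2A}\Big].
\]
Let primes refer to an independent copy $\omega'$ of $\omega$, and put $X=L-L'$.
Replacing $\omega$ by $\omega'$ with $(\xb,s)$ fixed changes $u$ into
$e^X(u-\delta\zeta)+\delta\zeta'$. Therefore, with $p=2\nu/\beta$ and with $E'$
denoting expectation over $\omega'$,
\[
 r^{-1}=E'e^{-p\cD},\qquad
 \cD=-X+\Psi\{e^X(u-\delta\zeta)+\delta\zeta'\}-\Psi(u).
\]
Under $E_*$, the variables $u$ and $\omega$ are independent. We may thus fix $u$
and let $E$ refer to $(\omega,\omega')\sim P\times P$. Write
\[
 W=W(u)=\br{u}^{-1/2},\qquad \eps=b^{1/2}/A,\qquad
 \varrho=|L|+|L'|+\|\zeta\|+\|\zeta'\|,
\]
and note that $p\eps=2\nu b^{1/2}/a\le3\nu$.

\emph{Step 2: tilting.} The linear part of $\cD$ is $\Lambda'-\Lambda$, where
\[
 \Lambda=\{1-u\cdot\nabla\Psi(u)\}L+\delta\zeta\cdot\nabla\Psi(u).
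\]
Put $\cR=\cD-\Lambda'+\Lambda$ and $K(t)=\log Ee^{-tp\Lambda}$. The variable
$J=\exp\{-\gamma p\Lambda-p\Lambda'-K(\gamma)-K(1)\}$ is a probability density
with respect to $P\times P$. We have
\[
 r=e^{-p\Lambda-K(1)}\big/E'\{e^{-p\Lambda'-K(1)}e^{-p\cR}\}.
\]
Jensen's inequality for $x\mapsto x^{-\gamma}$, under the distribution of
$\omega$ tilted by $e^{-\gamma p\Lambda}$, now gives
\begin{equation}\label{eq:tilt}
 \frac{Er^\gamma-1}{\gamma}\ge\frac{\log Er^\gamma}{\gamma}
 \ge\frac{K(\gamma)}{\gamma}-K(1)-\log E(Je^{-p\cR}).
\end{equation}
For $\gamma=0$, the same bound holds for $E\log r$, with $K(\gamma)/\gamma$ read
as its limit.

\emph{Step 3: estimates.} Take $\delta$ and $\nu$ small. By
Lemmas~\ref{lem:mom} and \ref{lem:drift}, for $0\le t\le1$,
\[
 |K(t)|\le Cp\eps,\qquad
 K''(t)\le p^2E\{\Lambda^2e^{-tp\Lambda-K(t)}\}\le Cp^2\eps^2W .
\]
Consequently
\[
 K(1)-K(\gamma)/\gamma\le(\beta/2)\max_{[0,1]}K''\le C\nu p\eps^2W.
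\]
The same lemmas give $|\log J|+p|\cR|\le Cp(\varrho+\eps)$, so that
\[
 |J(e^{-p\cR}-1)+p\cR|\le Cp^2|\cR|(\varrho+\eps)e^{Cp(\varrho+\eps)}.
\]
Since $|\cR|\le C\varrho^2e^{|X|/2}W$, the expectation of the right-hand side is
at most $Cp^2\eps^3W\le C\nu p\eps^2W$. Finally
$E\cR=E\cD\ge c\delta^2\eps^2W$ by Lemma~\ref{lem:drift}. Hence
\[
 \log E(Je^{-p\cR})\le E\{J(e^{-p\cR}-1)\}\le-(c\delta^2-C\nu)p\eps^2W .
\]
Thus \eqref{eq:tilt} is at least $(c\delta^2-C\nu)p\eps^2W$. As
$p\eps^2/\beta=2\nu b/a^2$, equation \eqref{eq:diff} gives, for
$\nu\le c_*\delta^2$ with $c_*$ small enough,
\begin{equation}\label{eq:gain}
 R_\alpha(\ph_R)-R_\alpha(\ph_{\pi_2})
 \ge c\,c_\beta\,\delta^2\nu\,b\,a^{-2}E_*W(u)>0 .
\end{equation}

\emph{Step 4: the endpoint $\alpha=1$.} As $\beta\downarrow0$, the power mean in
\eqref{eq:bayes} decreases to the geometric mean, which is positive. By dominated
convergence, the Bayesian densities converge pointwise to the Bayesian density
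for $\alpha=1$. Write $D_\alpha$ as the integral of the nonnegative function
$(\beta\phi+\gamma\ph-\phi^\beta\ph^{\,\gamma})/(\beta\gamma)$. Fatou's lemma then
gives $R_1(\ph_{\pi_2})\le\liminf R_\alpha(\ph_{\pi_2})$, each risk being
evaluated at the density for its own loss.

On the other hand, $D_\alpha\le D_1/\gamma$ by Jensen's inequality. Since $\ph_R$
is best equivariant for each loss, it follows that
$R_\alpha(\ph_R)\le R_1(\ph_R)/\gamma<\infty$. In particular $c_\beta\to1$, and
$E_*W(u)$ has a positive limit. Letting $\beta\downarrow0$ in \eqref{eq:gain}
completes the proof.
\end{proof}

Under the Kullback--Leibler risk, the gain in predicting several future vectors
jointly is the sum of the successive one-step gains. Since $\pi_2$ does not depend
on $n$, it therefore gives an improvement for any number of future vectors.

\subsection{Domination in linear regression}

After a linear change of parameter, a normal linear model with a design of full
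rank $d$ and at least one residual degree of freedom takes the form
\begin{equation}\label{eq:reg}
 x\sim N_d(\mu,\sigma^2I_d),\qquad s\sim\sigma^2\chi^2_{2a},\qquad
 y\sim N_{2b}(Q\mu,\sigma^2I_{2b}).
\end{equation}
The three variables are independent and $Q$ is a known matrix. In this subsection
only, $2a$ and $2b$ are arbitrary positive integers.

\begin{theorem}\label{thm:reg}
In model \eqref{eq:reg} with $Q\ne0$, there are $\delta_*,c_*>0$, depending only
on $(a,b,d,Q)$, with the following property. If $0<\delta\le\delta_*$ and
$0<\nu\le c_*\delta^2$, then $R_\alpha(\ph_{\pi_2})<R_\alpha(\ph_R)$ at every
$(\mu,\sigma)$ and for every $\alpha\in[-1,1]$.
\end{theorem}

\begin{proof}
For $\alpha<1$, put $A=a/\beta$, $k=2a+2b\beta$,
$\Sigma=\beta^{-1}I_{2b}+QQ^\top$ and
\[
 \omega=s^{-1/2}\Sigma^{-1/2}(y-Qx),\qquad
 x_*=x+s^{1/2}Q^\top\Sigma^{-1/2}\omega,\qquad s_*=s\br{\omega}^2 .
\]
Then
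\[
 s+\|x-\mu\|^2+\beta\|y-Q\mu\|^2=s_*+(x_*-\mu)^\top(I_d+\beta Q^\top Q)(x_*-\mu).
\]
So the proof of Theorem~\ref{thm:expr} applies with $(x_*,s_*)$ in place of
$(\xb_l,s_l)$, with $k$ in place of $(l-1)d$, and with
$(I_d+\beta Q^\top Q)^{-1}$ in place of $I_d/l$. Step~1 above then holds with
\[
 N=d^{-1}(I_d+\beta Q^\top Q)^{-1/2}Z,\qquad
 \zeta=\Theta\omega/\br{\omega},\qquad \Theta=d^{-1}k^{1/2}Q^\top\Sigma^{-1/2}.
\]
Lemma~\ref{lem:Psi} still applies, because $k\ge1$ and $E\|N\|^2\le1$.

Now let $c$ and $C$ depend on $(a,b,d,Q)$. We have $A\ge\max(1/2,cb)$ and
$p\eps\le C\nu$. Since $\beta(1+\|Q\|^2)^{-1}I\le\Sigma^{-1}\le\beta I$ and
$Q\neq0$,
\[
 \|\zeta\|^2\le C(1-B)/A,\qquad
 E(\|\zeta\|^2\mid B)=\operatorname{tr}(\Theta^\top\Theta)(1-B)/(2b)\ge c(1-B)/A .
\]
Also, given $B$, the vector $\zeta$ is symmetric. These are the only properties of
$A$ and $\zeta$ used in Lemmas~\ref{lem:mom} and \ref{lem:drift} and in Steps~2
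to~4, which therefore give the result.
\end{proof}

\section{Discussion}

With unknown variance, no dimension, sample size or $\alpha\in[-1,1]$ makes the
best equivariant density admissible. The proof of Lemma~\ref{lem:drift} shows why
the threshold $d=3$ disappears. Far from the origin, the randomness of the scale
produces a gain through the convexity of $t\mapsto\Psi(e^tu)$, and this gain
outweighs any loss from shrinking the mean. Near the origin, shrinking the mean
is itself beneficial.

The two priors have different merits. The prior $\pi_1$ is fully explicit and
leads to an admissible density, but it depends on $n$ and we have treated it only
under the Kullback--Leibler risk. The prior $\pi_2$ is universal, but we have not
evaluated $\delta_*$ and $c_*$, the guaranteed gain \eqref{eq:gain} is small, and
we make no claim of admissibility for it. We have not determined whether one
prior, independent of $n$, can give a density that is both dominating and
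admissible for all $n$. A natural candidate is
$h=(\|\mu\|^2+2d\sigma^2)^{-d/2}$.

\appendix

\section{Lemmas used in the proof of Theorem~\ref{thm:KL}}\label{app:A}

Both appendices use the classical formula, valid for $B\sim\mathrm{Beta}(A,b)$
and $t<A$,
\begin{equation}\label{eq:levy}
 \log EB^{-t}=\int_0^\infty(e^{tx}-1)\,e^{-Ax}\,
 \frac{1-e^{-bx}}{1-e^{-x}}\,\frac{dx}{x}.
\end{equation}
In this appendix $\beta=1$ and $A=a$. We distinguish four cases and define
\begin{equation}\label{eq:lambda}
 \begin{array}{llll}
 \text{(a)}& d\ge2: & \kappa=n, & \lambda=n+1/a;\\
 \text{(b)}& d=1,\ n\ge4: & \kappa=2n-4, & \lambda=\kappa+m/a;\\
 \text{(c)}& d=1,\ n=3: & \kappa=3, & \lambda=21/5;\\
 \text{(d)}& d=1,\ n=2: & \kappa=2, & \lambda=14/3.
 \end{array}
\end{equation}
In every case $\lambda>\kappa$. In cases (a) and (b),
\begin{equation}\label{eq:match}
 a\lambda+m=(a+b)\kappa,\qquad a\lambda(\lambda-\kappa)\le m(\kappa+1).
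\end{equation}
Indeed, in (a) we have $a\lambda(\lambda-\kappa)=n+1/a$ and $a,m\ge1$. In (b) we
have $\kappa=4m$, $a\lambda(\lambda-\kappa)=m\lambda$ and $m<a$.

For $j>0$, let
\[
 I_j(f;q,s)=\frac{\Gamma(j+\nu)}{\Gamma(j)\Gamma(\nu)}
 \int_0^\infty\tau^{\nu-1}f(\tau)\,s^j(s+\tau q)^{-j-\nu}d\tau .
\]
Euler's integral shows that, for $v>0$,
\begin{equation}\label{eq:euler}
 I_j(f;q,s)=(q+vs)^{-\nu}\qquad\text{when }f(\tau)=(1-v\tau)_+^{j-1}.
\end{equation}

\begin{lemma}\label{lem:form}
For the prior $\pi_1$,
\[
 \rho_{n+1}=2^\nu\Gamma(\nu)(q_{n+1}+\kappa s_{n+1})^{-\nu},\qquad
 \rho_n=2^\nu\Gamma(\nu)H_\nu(q_n,s_n),
\]
where $H_\nu(q,s)=I_a(g;q,s)$ and
$g(\tau)=\{1-(\kappa+1)\tau\}_+^m(1-\tau)^{-a-\nu}$. Moreover, for $\omega\sim P$,
\begin{equation}\label{eq:H}
 H_\nu(\|z\|^2,s)=E\big(\|z+s^{1/2}\omega\|^2+\kappa s\br{\omega}^2\big)^{-\nu}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v_l=n(n+1)/l$ and $\tau=t/(1+v_lt)$. Averaging the exponential in
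\eqref{eq:h1} over $Z$ gives $(1+v_lt)^{-b}e^{-\eta\tau q_l/2}$. Averaging next
over $\eta=\chi^2_{(l-1)d}/s_l$ gives
$\rho_l=2^\nu\Gamma(\nu)I_{(l-1)b}(f_l;q_l,s_l)$, where
\[
 f_l(\tau)=(1+nt)^{-a-\nu}\{1-(\kappa-n)t\}_+^m(1+v_lt)^{\nu+1-b}.
\]
Substituting $t=\tau/(1-v_l\tau)$ yields $f_{n+1}=(1-\kappa\tau)_+^m$ and
$f_n=g$. Now apply \eqref{eq:euler}. Equation \eqref{eq:H} is the identity
$\rho_n=\int\rho_{n+1}\ph_R\,dy$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $0<\nu\le b$, then $H_\nu(q,s)\le\{q+(\lambda+1)s\}^{-\nu}$ for all $q\ge0$ and
$s>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:H}, $H_\nu^{1/\nu}$ is nondecreasing in $\nu$, so we may take
$\nu=b$. We first treat $q=0$, where the claim is
\begin{equation}\label{eq:zero}
 E\{B/(\kappa+1-B)\}^b\le(\lambda+1)^{-b}.
\end{equation}

In case (a), the left-hand side is at most $n^{-b}EB^b$. Since $b\ge1$, we have
$(1-e^{-bx})/(1-e^{-x})\ge be^{-(b-1)x/2}$. By \eqref{eq:levy} and Frullani's
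integral,
\[
 n(EB^b)^{-1/b}\ge n\Big\{1+\frac{b}{a+(b-1)/2}\Big\}
 =n+1+\frac{b+1}{2a+b-1}\ge n+1+\frac1a ,
\]
the last inequality being equivalent to $(a-1)(b-1)\ge0$.

In case (b), the function $x\mapsto\{x/(\kappa+1-x)\}^{1/2}$ is concave for
$0\le x\le(\kappa+1)/4$, and hence on $[0,1]$. Its value at $EB=a/(a+b)$ is
$(\lambda+1)^{-1/2}$ by \eqref{eq:match}, so Jensen's inequality applies.

In case (c), the left-hand side is $\int_0^1(1-x^2)^{1/2}(3+x^2)^{-1/2}dx$. By
convexity, $(3+x^2)^{-1/2}\le(1-x^2)/\sqrt3+x^2/2$. The integral is therefore at
most $\pi(\sqrt3+1/2)/16<0.4383<(26/5)^{-1/2}$.

In case (d), the left-hand side equals
\[
 \frac2\pi\int_0^{\pi/2}\frac{\sin x\,dx}{(2+\cos^2x)^{1/2}}
 =\frac{\log(2+\sqrt3)}{\pi}<0.42<(17/3)^{-1/2}.
\]

We pass to general $q$ by a single-crossing argument. Let
$g_0(\tau)=\{1-(\lambda+1)\tau\}_+^{a-1}$, and let $\psi=\log(g/g_0)$ on
$[0,1/(\lambda+1))$. Then $\psi(0)=0$ and
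\[
 \psi'(0)=a+b+(a-1)(\lambda+1)-m(\kappa+1)<0 .
\]
Indeed, the value is $1-b+\kappa-\lambda$ in cases (a) and (b), $-1/2$ in case
(c), and $-11/6$ in case (d). Furthermore,
\[
 \frac{(1-\tau)\{1-(\kappa+1)\tau\}}{\tau}\,\psi'(\tau)
 =\psi'(0)\frac{1-\tau}{\tau}-(a+b)\kappa
 +\frac{(a-1)(\lambda+1)(\lambda-\kappa)(1-\tau)}{1-(\lambda+1)\tau}.
\]
The right-hand side is negative if $a\le1$ and increasing if $a>1$. So $\psi$
first decreases and then possibly increases. Beyond $1/(\lambda+1)$ we have
$g\ge0=g_0$. Hence there is $\tau_1$ such that $g\le g_0$ to the left of $\tau_1$
and $g\ge g_0$ to its right. For $w=q/s$, it follows that
\[
 \int\tau^{b-1}(g-g_0)(1+w\tau)^{-a-b}d\tau
 \le(1+w\tau_1)^{-a-b}\int\tau^{b-1}(g-g_0)\,d\tau .
\]
The last integral is nonpositive by the case $q=0$. Equation \eqref{eq:euler}
completes the proof.
\end{proof}

\begin{lemma}\label{lem:log}
At every $(\mu,\sigma)$,
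$E\log\{q_n+(\lambda+1)s_n\}>E\log(q_{n+1}+\kappa s_{n+1})$.
\end{lemma}

\begin{proof}
Take $\sigma=1$ without loss of generality, and put $\xi=n(n+1)\|\mu\|^2/2$ and
$\mathcal L(t)=(1+nt)^{-b}e^{-\xi t/(1+nt)}$. Then
\[
 Ee^{-t(q_{n+1}+\kappa s_{n+1})/2}=\mathcal L(t)(1+\kappa t)^{-a-b},
\]
while for $v=t/(1-t)$ and $0<t<1$,
\[
 Ee^{-v\{q_n+(\lambda+1)s_n\}/2}=\mathcal L(t)(1-t)^{a+b}(1+\lambda t)^{-a}.
\]
We use Frullani's integral for the logarithm and substitute $v=t/(1-t)$ in the
second term only. This is legitimate because $v/t\to1$ as $t\to0$. The difference
of the two expectations in the lemma becomes
\begin{equation}\label{eq:frullani}
 \int_0^\infty\mathcal L(t)\big\{(1+\kappa t)^{-a-b}
 -(1-t)_+^m(1+\lambda t)^{-a}\big\}\frac{dt}{t}.
\end{equation}
The integrand is positive for $t>1$. For $t<1$ it has the sign of
\[
 \psi(t)=a\log(1+\lambda t)-(a+b)\log(1+\kappa t)-m\log(1-t).
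\]
In cases (a) and (b), \eqref{eq:match} gives
\[
 (1+\kappa t)\psi'(t)=t\Big\{\frac{m(\kappa+1)}{1-t}
 -\frac{a\lambda(\lambda-\kappa)}{1+\lambda t}\Big\}\ge0,
\]
so $\psi\ge0$. In case (c), $\psi\ge0$ because
\[
 (1+21t/5)^2-(1-t)(1+3t)^3=2t/5-9t^2/25+27t^4\ge0\qquad(0\le t\le1).
\]

In case (d) the integrand changes sign. With $x=2t/(1+2t)$, the integral
\eqref{eq:frullani} equals $\int_0^1e^{-\xi x/2}j(x)\,dx$, where
\[
 j(x)=\{(1-x)^{1/2}-1_{x<2/3}(1+4x/3)^{-1/2}\}/x .
\]
For $x<2/3$ we have $j(x)=(1-4x)/\{3G(x)\}$, with
\[
 G(x)=(1+4x/3)(1-x)^{1/2}+(1+4x/3)^{1/2}.
\]
The function $G$ is concave, and $G(2/3)>G(1/4)=4/\sqrt3$. Hence $G\le G(1/4)$ on
$[0,1/4]$ and $G\ge G(1/4)$ on $[1/4,2/3]$. It follows that $4\sqrt3\,j\ge j_0$,
where $j_0(x)$ equals $1-4x$ on $(0,2/3)$, equals $2$ on $(2/3,7/9)$, and vanishes
elsewhere. The inequality is strict on $(7/9,1)$.

The twice-iterated integral of $j_0$ from the origin is $x^2/2-2x^3/3$ for
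$x\le2/3$ and $1/81+(7/9-x)_+^2$ for $x\ge2/3$. It is nonnegative and bounded, and
$\int j_0=0$. Two integrations by parts give
$\int_0^\infty e^{-\xi x/2}j_0(x)\,dx\ge0$ for every $\xi\ge0$. So
\eqref{eq:frullani} is positive in this case too.
\end{proof}

\begin{lemma}\label{lem:post}
In the hierarchical model of the proof of Theorem~\ref{thm:KL}(ii), draw the data
given $\vartheta$, and then draw $\vartheta'$ from the posterior under $\pi_1$.
Then $E(\|\vartheta'-\vartheta\|^2\mid\vartheta)$ is bounded in $\vartheta$.
\end{lemma}

\begin{proof}
Put $w=q_n/s$ and $\hat\vartheta=(-\log s,-\log(1+w))$. Given $\vartheta$, the
variables $\eta s\sim\chi^2_{2a}$ and $\eta\tau q_n\sim\chi^2_{2b}$ are
independent. Thus $(1+w)\tau=\tau+\chi^2_{2b}/\chi^2_{2a}$ with $0<\tau<1$, and
$E(\|\hat\vartheta-\vartheta\|^2\mid\vartheta)$ is bounded.

Given the data, $\tau'$ has density proportional to
$\tau^{b-1}g(\tau)(1+w\tau)^{-a-b}$, and
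$\eta's(1+w\tau')\sim\chi^2_{2a+2b}$. Put $T=(1+w)\tau'$, so that
$1+w\tau'\le1+T\le2(1+w\tau')$. The function $g$ is bounded, and is at least $1/2$
near zero. Hence the density of $T$ is at most $Cx^{b-1}(1+x)^{-a-b}$, with $C$
independent of the data. So $\log T$ and $\log(\eta's)$, which are the
coordinates of $\vartheta'-\hat\vartheta$, have bounded second moments.
\end{proof}

\section{Lemmas used in the proof of Theorem~\ref{thm:univ}}\label{app:B}

We keep the notation of Section~\ref{sec:univ} and write $\cE=u\cdot\nabla$, so
that $\cE^jf(u)$ is the $j$th derivative of $f(e^tu)$ at $t=0$. Norms of higher
derivatives are operator norms.

\begin{lemma}\label{lem:Psi}
Let $\Psi$ be given by \eqref{eq:Psi}, where $k\ge1$ and $N$ is a centred normal
vector, independent of $V$, with $E\|N\|^2\le1$. There is an absolute constant
$r_0\in(0,1)$ such that, if $\delta$ and $\nu$ are below an absolute constant,
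then $\Psi$ is even and
\begin{enumerate}
\item[(i)] $\|\nabla\Psi\|\le C\br{u}^{-1}$, $\|\nabla^2\Psi\|\le C\br{u}^{-2}$
and $|1-\cE\Psi|+|\cE^2\Psi|\le CW$ for all $u$;
\item[(ii)] $\nabla^2\Psi\ge I_d/4$ for $\|u\|\le4r_0$;
\item[(iii)] $\cE^2\Psi\ge cW$ for $\|u\|\ge r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evenness follows from the symmetry of $N$. Direct differentiation gives
$\|\nabla^j\Psi_0\|\le C\br{u}^{-j}$ for $j=1,2,3$, $\nabla^2\Psi_0(0)=I_d/2$, and
$\cE\Psi_0=\|u\|^2\br{u}^{-2}/(1+W)$. The last formula implies
\begin{equation}\label{eq:Psi0}
 0\le1-\cE\Psi_0\le\min(1,2W),\qquad
 \|u\|^4\br{u}^{-4}W/8\le\cE^2\Psi_0\le CW .
\end{equation}
Uniformly in $k\ge1$, we have $EV^j\le C$ for $-3/4\le j\le4$ and
$\Pr(1/2\le V\le2)\ge c$. This is because these quantities are continuous in $k$
and tend to $1$ as $k\to\infty$. Also $EV^2=1$ and $Ee^{\|N\|}\le C$.

Put $Y=Vu+\delta N$, $F=\Psi_0(Y)-\log V$, $G=1+\|N\|$ and
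$U=e^{-2\nu F}/Ee^{-2\nu F}$. By \eqref{eq:Psi0},
$|F-\Psi_0(u)|\le|\log V|+CG$. Hence, for small $\nu$,
\[
 |\log U|\le C\nu(|\log V|+G).
\]
Together with the moment bounds, this controls all the expectations below and
justifies differentiating under them. If $\partial$ is $\cE$ or a directional
derivative, then
\begin{equation}\label{eq:deriv}
 \partial\Psi=E(U\partial F),\qquad
 \partial^2\Psi=E(U\partial^2F)-2\nu\operatorname{var}_U(\partial F),
\end{equation}
where $\operatorname{var}_U$ is the variance under the weight $U$. From
$\br{Vu}\le G\br{Y}$ and $\br{Vu}\ge\min(V,1)\br{u}$, we obtain
\[
 V\br{Y}^{-1}\le G(1+V)\br{u}^{-1},\qquad W(Y)\le G(1+V^{-1/2})W(u).
\]
Writing $Vu=Y-\delta N$, we also find
\[
 \cE F=(\cE\Psi_0)(Y)+O(\delta G\br{Y}^{-1}),\qquad
 \cE^2F=(\cE^2\Psi_0)(Y)+O(\delta G^2\br{Y}^{-1}).
\]
In particular $\operatorname{var}_U(\cE F)\le E\{U(1-\cE F)^2\}\le CW(u)$.
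Inserting these bounds in \eqref{eq:deriv} proves (i). It also gives
\[
 \|\nabla^2\Psi(u)-I_d/2\|\le C(\|u\|+\delta+\nu),\qquad
 \cE^2\Psi(u)\ge E\{U(\cE^2\Psi_0)(Y)\}-C(\delta+\nu)W(u).
\]
The first inequality proves (ii) for a suitable $r_0$, which we now fix.

For (iii), let $\|u\|\ge r_0$ and $\delta\le r_0/8$. The event
$\{1/2\le V\le2,\ \|N\|\le2\}$ has probability at least $c$. On it, $U\ge c$,
$\|Y\|\ge r_0/4$ and $W(Y)\ge cW(u)$. By \eqref{eq:Psi0},
$E\{U(\cE^2\Psi_0)(Y)\}\ge cW(u)$, and (iii) follows for small $\delta$ and $\nu$.
\end{proof}

\begin{lemma}\label{lem:mom}
For $j=0,\dots,4$, we have
$E(\varrho^je^{|X|/2+c\varrho/\eps})\le C\eps^j$. Moreover,
$E\|\zeta\|^2\ge c\eps^2$ and $E\min(X^2,1)\ge c\eps^2$.
\end{lemma}

\begin{proof}
Recall that $A\ge b\ge1/2$, so $\eps\le\sqrt2$, and that $2L=-\log B+E\log B$. In
\eqref{eq:levy},
\[
 be^{-bx}\le(1-e^{-bx})/(1-e^{-x})\le2b .
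\]
It follows that $-E\log B\le2b/A$, that $4EL^2\ge b/(A+b)^2\ge c\eps^2$, and that
\[
 \log Ee^{2tL}\le2b\{-\log(1-t/A)-t/A\}\le Ct^2\eps^2\qquad(|t|\le3A/4).
\]
The choices $t=\pm3/8$ and $t=\pm1/(2\eps)$ are allowed. They give
$Ee^{3|X|/4}\le C$ and $Ee^{|L|/\eps}\le C$. Next,
\[
 \|\zeta\|^2\le C(1-B)/A\le-C(\log B)/A\le C\eps^2(1+|L|/\eps).
\]
Hence $Ee^{c\varrho/\eps}\le C$, and H\"older's inequality proves the first claim.
The second follows from $E\|\zeta\|^2\ge cE(1-B)/A=cb/\{A(A+b)\}$. For the third,
the Cauchy--Schwarz inequality gives
\[
 c\eps^4\le(EX^2)^2\le E\min(X^2,1)\,E(X^2+X^4)\le C\eps^2E\min(X^2,1).
 \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:drift}
If $\delta$ and $\nu$ are below an absolute constant, then for every $u$,
\[
 |\Lambda|+|\Lambda'|\le C\varrho W,\qquad
 |\cR|\le C\min(\varrho,\ \varrho^2e^{|X|/2}W),\qquad
 E\cD\ge c\delta^2\eps^2W .
\]
\end{lemma}

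\begin{proof}
Since $\zeta$ is bounded, we may assume that $\delta\|\zeta\|\le r_0/4$. The first
bound follows from Lemma~\ref{lem:Psi}(i).

\emph{The remainder.} The quantity $\cD$ is a sum of three increments: a
translation by $-\delta\zeta$, a dilation by $e^X$ together with the term $-X$,
and a translation by $\delta\zeta'$. Along this path the weight is at most
$C\min(1,e^{|X|/2}W)$. So Lemma~\ref{lem:Psi}(i) gives
$|\cD|\le C\varrho\min(1,e^{|X|/2}W)$, which proves the bound on $\cR$ when
$\varrho>1$.

When $\varrho\le1$, let
$Y_t=e^{tX}(u-t\delta\zeta)+t\delta\zeta'$ for $0\le t\le1$. Its first two
derivatives are $XY_t+O(\varrho)$ and $X^2Y_t+O(\varrho^2)$, and
$\br{Y_t}\ge c\br{u}$. Hence the second derivative of $\Psi(Y_t)$ is
\[
 X^2(\cE^2\Psi)(Y_t)+O(\varrho^2\br{Y_t}^{-1})=O(\varrho^2W).
\]
Taylor's formula gives $|\cR|\le C\varrho^2W$.

\emph{The mean.} Put $f=\delta(e^{-X}\zeta'-\zeta)$. The argument of $\Psi$ in
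$\cD$ is $e^X(u+f)$, and exchanging $\omega$ and $\omega'$ turns it into
$e^{-X}u-f$. Changing the signs of both $\omega$ and $\omega'$ turns $f$ into
$-f$. Since $EX=0$, we get $E\cD=E(S\mid X>0)$, where
\[
 S=\frac14\sum_{\pm}\big[\Psi\{e^X(u\pm f)\}+\Psi(e^{-X}u\pm f)\big]-\Psi(u).
\]
On the event $X>0$, we have $\|f\|\le r_0/2$. Parts (ii) and (iii) of
Lemma~\ref{lem:Psi}, with evenness, show that $\cE^2\Psi\ge0$ everywhere. So
$t\mapsto\Psi(e^tv)$ is convex for every $v$. It is bounded as $t\to-\infty$, and
is therefore nondecreasing. In particular $\Psi\ge\Psi(0)$.

Suppose that $\|u\|\le r_0$. If $1<e^X\le2$, then Lemma~\ref{lem:Psi}(ii) gives
\[
 S\ge\tfrac12\{\Psi(e^Xu)+\Psi(e^{-X}u)\}-\Psi(u)+\|f\|^2/8\ge\|f\|^2/8 .
\]
If $e^X>2$, then monotonicity along rays and Lemma~\ref{lem:Psi}(ii) give
\[
 S\ge\tfrac14\sum_\pm\Psi\{2(u\pm f)\}+\tfrac12\Psi(0)-\Psi(u)\ge\|f\|^2/4 .
\]
Given $(L,L')$, the vectors $\zeta$ and $\zeta'$ are independent and symmetric,
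and $E(\|\zeta\|^2\mid L)$ increases with $L$. Hence
$E(\|f\|^2\mid X>0)\ge\delta^2E\|\zeta\|^2$, and Lemma~\ref{lem:mom} gives the
claim.

Suppose finally that $\|u\|\ge r_0$ and $X>0$. By Lemma~\ref{lem:Psi}(iii),
\[
 \tfrac12\{\Psi(e^Xu)+\Psi(e^{-X}u)\}-\Psi(u)
 =\tfrac12\int_{-X}^X(X-|t|)(\cE^2\Psi)(e^tu)\,dt\ge cW\min(X^2,1).
\]
By Lemma~\ref{lem:Psi}(i) and Taylor's formula in $f$, the left-hand side differs
from $S$ by at most
\[
 C\|f\|^2\big(\|u\|^{-2}+\br{e^{-X}u}^{-2}\big)\le C\delta^2\varrho^2e^{X/2}W .
\]
Lemma~\ref{lem:mom} now yields $E\cD\ge(c-C\delta^2)\eps^2W$, which proves the
claim for small $\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Blyth(1951)]{blyth}
\textsc{Blyth, C.~R.} (1951). On minimax statistical decision procedures and their
admissibility. \textit{Ann. Math. Statist.} \textbf{22}, 28--42.

\bibitem[Boisbunon \& Maruyama(2014)]{bm}
\textsc{Boisbunon, A.} \& \textsc{Maruyama, Y.} (2014). Inadmissibility of the best
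equivariant predictive density in the unknown variance case. \textit{Biometrika}
\textbf{101}, 733--740. arXiv:1308.2765.

\bibitem[Brown et~al.(2008)]{brown}
\textsc{Brown, L.~D.}, \textsc{George, E.~I.} \& \textsc{Xu, X.} (2008). Admissible
predictive density estimation. \textit{Ann. Statist.} \textbf{36}, 1156--1170.

\bibitem[Corcuera \& Giummol\`e(1999)]{corcuera}
\textsc{Corcuera, J.~M.} \& \textsc{Giummol\`e, F.} (1999). A generalized Bayes rule
for prediction. \textit{Scand. J. Statist.} \textbf{26}, 265--279.

\bibitem[Eaton(1992)]{eaton}
\textsc{Eaton, M.~L.} (1992). A statistical diptych: admissible
inferences---recurrence of symmetric Markov chains. \textit{Ann. Statist.}
\textbf{20}, 1147--1179.

\bibitem[Fourdrinier et~al.(2018)]{fms}
\textsc{Fourdrinier, D.}, \textsc{Marchand, \'E.} \& \textsc{Strawderman, W.~E.}
(2018). On efficient prediction and predictive density estimation for spherically
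symmetric models. arXiv:1807.04711.

\bibitem[George et~al.(2006)]{george}
\textsc{George, E.~I.}, \textsc{Liang, F.} \& \textsc{Xu, X.} (2006). Improved
minimax predictive densities under Kullback--Leibler loss. \textit{Ann. Statist.}
\textbf{34}, 78--91.

\bibitem[Kato(2009)]{kato}
\textsc{Kato, K.} (2009). Improved prediction for a multivariate normal distribution
with unknown mean and variance. \textit{Ann. Inst. Statist. Math.} \textbf{61},
531--542.

\bibitem[Komaki(2001)]{komaki01}
\textsc{Komaki, F.} (2001). A shrinkage predictive distribution for multivariate
normal observables. \textit{Biometrika} \textbf{88}, 859--864.

\bibitem[Komaki(2006)]{komaki06}
\textsc{Komaki, F.} (2006). Shrinkage priors for Bayesian prediction.
\textit{Ann. Statist.} \textbf{34}, 808--819.

\bibitem[Komaki(2007)]{komaki07}
\textsc{Komaki, F.} (2007). Bayesian prediction based on a class of shrinkage priors
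for location-scale models. \textit{Ann. Inst. Statist. Math.} \textbf{59}, 135--146.

\bibitem[Li \& Komaki(2026)]{li}
\textsc{Li, X.} \& \textsc{Komaki, F.} (2026). Markov potential priors and
admissibility for prediction in Gamma models. arXiv:2611.19374.

\bibitem[Liang \& Barron(2004)]{liang}
\textsc{Liang, F.} \& \textsc{Barron, A.} (2004). Exact minimax strategies for
predictive density estimation, data compression, and model selection.
\textit{IEEE Trans. Inform. Theory} \textbf{50}, 2708--2726.

\bibitem[Maruyama \& Strawderman(2005)]{ms05}
\textsc{Maruyama, Y.} \& \textsc{Strawderman, W.~E.} (2005). A new class of
generalized Bayes minimax ridge regression estimators. \textit{Ann. Statist.}
\textbf{33}, 1753--1770.

\bibitem[Maruyama \& Strawderman(2012)]{ms12}
\textsc{Maruyama, Y.} \& \textsc{Strawderman, W.~E.} (2012). Bayesian predictive
densities for linear regression models under $\alpha$-divergence loss: some results
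and open problems. \textit{IMS Collections} \textbf{8}, 42--56. arXiv:1002.3786.

\bibitem[Maruyama \& Strawderman(2021)]{ms21}
\textsc{Maruyama, Y.} \& \textsc{Strawderman, W.~E.} (2021). Admissible estimators of
a multivariate normal mean vector when the scale is unknown. \textit{Biometrika}
\textbf{108}, 997--1003. arXiv:2003.08571.

\bibitem[Stein(1956)]{stein}
\textsc{Stein, C.} (1956). Inadmissibility of the usual estimator for the mean of a
multivariate normal distribution. In \textit{Proc. Third Berkeley Symp. Math.
Statist. Probab.}, vol.~1, pp.~197--206. University of California Press.

\end{thebibliography}
\end{document}
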